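\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\OO}{\mathcal O}
\newcommand{\HS}{{\sf H}_S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The quantitative Alexandrov theorem in space forms]{A short proof of the quantitative Alexandrov theorem in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciraolo, Roncoroni and Vezzoni proved that a closed connected hypersurface embedded in a space form, with bounded area and a uniform touching ball condition, lies in an annulus whose width is at most a constant times the oscillation of its curvature.

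We give a short proof of their theorem. The method of the moving planes is encoded in one Lipschitz function on the hypersurface, and this function satisfies a Harnack inequality on the whole hypersurface. The argument treats the three geometries together and also gives the linear rate in the $C^1$ norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$. We write $\MM^n$ for any of $\RR^n$, $\mathbb H^n$, $\mathbb S^n$, and $\MM^n_+$ for the same space with the sphere replaced by the open hemisphere $\mathbb S^n_+$. The method of the moving planes goes back to the following result \cite{Al}.

\medskip
\noindent{\bf Alexandrov theorem}: {\em a closed connected $C^2$ hypersurface which is embedded in $\MM^n_+$ with constant mean curvature is a geodesic sphere.}
\medskip

The same is true for other elliptic functions of the principal curvatures \cite{Al,Ko}. Let $S=\partial\Omega$ be a closed connected $C^2$ hypersurface, with $\Omega$ relatively compact in $\MM^n_+$. Let $N$ be its inner unit normal and let $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ be its principal curvatures with respect to $N$, in increasing order. Throughout, $\HS$ is either
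\begin{enumerate}
\item[i)] the mean curvature of $S$, or
\item[ii)] $f(\kappa)$, where $f$ is continuous on $\{x_1\le\dots\le x_{n-1}\}$ and positive on $\{x_1>0\}$, and where $f$ is $C^1$, concave and elliptic ($\partial_if>0$ for all $i$) on the component $\Gamma$ of $\{f>0\}$ which contains $\{x_1>0\}$.
\end{enumerate}
Class ii) contains the roots $H_k^{1/k}$ of the higher order mean curvatures. A \emph{ball of $\MM^n_+$} is a geodesic ball with center in $\MM^n_+$. We say that $S$ satisfies a \emph{touching ball condition of radius $\rho$} if each of its points lies on the boundaries of two such balls of radius $\rho$, one contained in $\Omega$ and the other disjoint from $\overline\Omega$.

Our purpose is to give a short proof of the main theorem of Ciraolo, Roncoroni and Vezzoni \cite[Theorem 1.1]{CRV}.

\begin{theorem}\label{main}
Suppose that the closed connected $C^2$ hypersurface $S$ is embedded in $\MM^n_+$ and satisfies a touching ball condition of radius $\rho$. There are $\ep,C>0$ such that, whenever $\osc(\HS)\le\ep$, one can find concentric balls $B^d_r$, $B^d_R$ of $\MM^n_+$ with
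\[
S\subset\overline{B^d_R}\setminus B^d_r,\qquad R-r\le C\osc(\HS).
\]
For a given curvature function, $\ep$ and $C$ are determined by $n$ and by upper bounds for $\rho^{-1}$ and for the area of $S$.
\end{theorem}

The ellipticity of $f$ is used in the proof in \cite{CRV}, although it is not listed among the hypotheses there. We have made it explicit, together with the meaning of the word ``ball'', because the statement is false without these conventions (see remark \ref{hyp}).

The proof also gives the next corollary. It improves the rate $\osc(\HS)^{1/2}$ of \cite[Corollary 1.2]{CRV}; in \cite{CRV} the linear rate is obtained for the mean curvature only.

\begin{corollary}\label{main2}
In theorem \ref{main} one can choose $\ep$, $C$ and the balls so that $S$ is the radial graph over $\partial B^d_r$ of a $C^2$ function $\Psi$ with $\|\Psi\|_{C^1}\le C\osc(\HS)$.
\end{corollary}

For the mean curvature in $\RR^n$ and $\mathbb H^n$, theorem \ref{main} is due to Ciraolo and Vezzoni \cite{CV1,CV2}. For the Euclidean mean curvature there are also approaches by integral identities and by nearly spherical sets, which allow weaker deficits; see \cite{MP,KM,FZ} and the survey in \cite[Section 1.1]{GP}. In curved space forms, integral methods give estimates of H\"older type \cite{Sch}. To our knowledge, the only earlier proof of the whole of theorem \ref{main} is that of \cite{CRV}.

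That proof propagates the smallness of the distance between a reflected cap and $S$ inside the cap. It therefore has to control the connectedness and the boundary of the cap, and it distinguishes four configurations. We use no caps. Given a hyperplane $\pi$, we consider on all of $S$ the quotient
\[
q(p)=\frac{\text{signed distance from $S$ of the mirror image of $p$}}{\text{signed distance of $p$ from $\pi$}} .
\]
It extends to a Lipschitz function across $\pi$. We move $\pi$ as long as $q>0$, and both classical critical positions become the single condition $\min_Sq=0$. The main step is the inequality
\[
\max_Sq\le C\big(\min_Sq+\osc(\HS)\big)\qquad\text{whenever }q>0 .
\]
It is enough to prove it locally. Where $q$ is not small there is nothing to prove, because $q\le2$. Where $q$ is small, its numerator solves a linear elliptic equation and $S$ is transversal to $\pi$, so Harnack's inequality in a ball or in a flat half-ball applies. Finally, on $\pi$ the function $q$ measures the angle between $N$ and $\pi$. This shows that $N$ is almost radial about the circumcenter of $S$, and the theorem follows by integration. Apart from elementary facts on tubular neighborhoods, we use only textbook estimates for linear equations from \cite{GT}.

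Several ingredients come from earlier work. Replacing maximum principles by Harnack chains in the method of the moving planes is the strategy of \cite{ABR,CV1,CV2,CRV}. The inequality in a half-ball is a case of a theorem of Sirakov \cite{Si}, and we include a proof. Harnack inequalities for an odd function divided by the distance from the plane are used for nonlocal problems in \cite{CDPPV}. Reflection of signed distance functions, and gradient bounds obtained by reflection, occur in the study of curvature flows \cite{CG,BEM}. The circumcenter of a convex body is compared with its critical hyperplanes in \cite{BM}. What we add is the Harnack inequality for $q$ on the closed hypersurface, and the use of $q$ to locate the center.

\medskip
Section \ref{moving} introduces $q$ and the critical position. Section \ref{local} contains the local estimates, and section \ref{one} the Harnack inequality on $S$. Section \ref{global} lets the direction vary, and section \ref{proofs} concludes.

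We set $\delta=\osc(\HS)$ and, decreasing $\rho$ if necessary, we assume $\rho\le1$. A positive constant is \emph{controlled} if it depends only on the data allowed in theorem \ref{main}. The letters $c,C$ and the symbol $O(\cdot)$ refer to controlled constants. A \emph{hyperplane} is a complete totally geodesic hypersurface of $\MM^n$, and $d$ is the distance of $\MM^n$.

\section{The moving planes and their quotient}\label{moving}

Let $\phi$ be the signed distance from $S$ in $\MM^n$, positive in $\Omega$. It is $1$-Lipschitz. We recall two standard consequences of the touching ball condition (see \cite[Section 14.6]{GT} and \cite[Chapter 3]{Gr}).

\begin{itemize}
\item[(G1)] In the tube $\{|\phi|<\rho/2\}$ the function $\phi$ is $C^2$, with $|\nabla\phi|=1$, $|\nabla^2\phi|\le C$, and $\nabla\phi=N$ on $S$. For $x$ in the tube, the nearest point of $S$ is $\hat x=\exp_x(-\phi\nabla\phi)$, and the ordered eigenvalues of $-\nabla^2\phi(x)$ on $\nabla\phi^\perp$ are $\kappa_i(\hat x)+O(|\phi(x)|)$.
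\item[(G2)] In normal coordinates at $p\in S$, a neighborhood of $p$ in $S$ is a graph with controlled $C^2$ norm over a ball of controlled radius in $T_pS$.
\end{itemize}

The eigenvalues in (G1) are the principal curvatures of the parallel hypersurfaces. These have touching balls of radius $\rho/2$, and their curvatures solve $\kappa_i'=\kappa_i^2+K$ along normal geodesics, where $K$ is the curvature of $\MM^n$. By (G2), intrinsic unit balls of $S$ have area at least $c$. Placing disjoint ones along a shortest path, we see that the intrinsic diameter of $S$ is at most a controlled constant $D$.

Let $\overline{B^d_R(\OO)}$ be a smallest closed ball of $\MM^n$ containing $S$, and put $d_\OO=d(\OO,\cdot)$. Then $R\le D$, and $R<\pi/2$ in the spherical case. The complement of this ball is connected, misses $S$, and is too large to lie in $\Omega$. Hence
\begin{equation}\label{inside}
\Omega\subset B^d_R(\OO).
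\end{equation}
We call $p\in S$ a \emph{contact point} if $d_\OO(p)=R$. Every closed half-space with $\OO$ on its boundary contains a contact point. Otherwise, moving $\OO$ slightly into the opposite half-space, orthogonally to the boundary, would decrease $\max_Sd_\OO$.

Fix $T\in(R,R+1)$, with $T<\pi/2$ in the spherical case, and fix a unit vector $v\in T_\OO\MM^n$. For $t\in[0,T]$, let $\pi_t$ be the hyperplane orthogonal to the geodesic $s\mapsto\exp_\OO(sv)$ at $s=t$. Let $\sigma_t$ be the reflection in $\pi_t$, and let $h_t$ be the signed distance from $\pi_t$, increasing in the direction of the geodesic. Thus $h_t(\OO)=-t$, and $|h_t|\le2D+1$ on $S$. We define on $S$
\begin{equation}\label{defq}
w_t=\phi\circ\sigma_t,\qquad
q_t=\begin{cases} w_t/h_t&\text{on }S\setminus\pi_t,\\ -2\langle N,\nabla h_t\rangle&\text{on }S\cap\pi_t.\end{cases}
\end{equation}
No constant below depends on $v$ or $t$.

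\begin{lemma}\label{lip}
We have $|q_t|\le2$, and $(t,p)\mapsto q_t(p)$ has a controlled Lipschitz constant on $[0,T]\times S$, where $S$ carries its intrinsic distance. Moreover
\begin{equation}\label{angle}
q_t=-2\langle N,\nabla h_t\rangle+O(|h_t|)\qquad\text{where }|h_t|<\rho/4 .
\end{equation}
\end{lemma}

\begin{proof}
The bound follows from $|w_t(p)|\le d(p,\sigma_tp)\le2|h_t(p)|$. The hyperplanes $\pi_t$ are the images of $\pi_0$ under a one-parameter group of isometries, so $w_t(p)$ and $h_t(p)$ have controlled Lipschitz constants in $(t,p)$. This bounds the local Lipschitz constant of $q$ where $|h_t|>\rho/8$.

If $|h_t(p)|<\rho/4$, consider the geodesic $\gamma(s)=\exp_p(-s\,h_t\nabla h_t)$, $0\le s\le2$, from $p$ to $\sigma_tp$. It stays in the tube and has velocity $-h_t(p)\nabla h_t$. Therefore
\[
q_t(p)=-\int_0^2\langle\nabla\phi,\nabla h_t\rangle(\gamma(s))\,ds ,
\]
also when $h_t(p)=0$. Now $|\nabla^2\phi|\le C$, and $h_t(x)$ is smooth in $(t,x)$ with controlled derivatives in this region. So the formula gives \eqref{angle} and bounds the local Lipschitz constant here as well.
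\end{proof}

\begin{lemma}\label{ends}
We have $q_T>0$, $\min_Sq_0\le0$, and $\max_Sq_t\ge ct$ for $0<t\le T$.
\end{lemma}

\begin{proof}
By \eqref{inside}, $h_T<0$ on $\overline\Omega$. So $\sigma_T(S)$ misses $\overline\Omega$, which gives $w_T<0$ and $q_T>0$.

Let $p$ be a contact point with $h_0(p)\ge0$. If $h_0(p)>0$, then $q_0(p)\le0$, since $d_\OO(\sigma_0p)=R$ implies $\sigma_0p\notin\Omega$. If $h_0(p)=0$, then $q_0(p)=0$, since $N_p$ is radial and hence tangent to $\pi_0$.

For the last claim, let $\sn s$ be $s$, $\sinh s$ or $\sin s$ according to the geometry, and let $\cs=\sn'$. Then
\[
\sn h_t(x)=\cs t\,\sn h_0(x)-\sn t\,\cs d_\OO(x),\qquad
\int_{d_\OO(x)}^{d_\OO(\sigma_tx)}\sn s\,ds=-2\sn t\,\sn h_t(x).
\]
In $\RR^n$ this is immediate. On the sphere and the hyperboloid in $\RR^{n+1}$ it follows from $\sn h_t(x)=\langle x,e\rangle$ and $\sigma_tx=x-2\langle x,e\rangle e$, where $e=(\cs t)v-K(\sn t)\OO$.

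Take a contact point $p$ with $h_0(p)\le0$. The first identity gives $h_t(p)<0$, and the second then gives $d_\OO(\sigma_tp)-R\ge ct|h_t(p)|$. By \eqref{inside}, $-w_t(p)\ge d_\OO(\sigma_tp)-R$. Hence $q_t(p)\ge ct$.
\end{proof}

We define the \emph{critical position} $m$ as the largest $t\in[0,T]$ with $\min_Sq_t\le0$. By the two lemmas, $m$ exists and
\begin{equation}\label{crit}
0\le m<T,\qquad \min_Sq_m=0,\qquad q_t>0\ \text{ for }m<t\le T.
\end{equation}

\section{Local estimates}\label{local}

The hypotheses on $\HS$ are used only in the following lemma. From now on we assume that $\delta\le\ep$, with $\ep$ as in its statement.

\begin{lemma}\label{ell}
There are controlled constants $\ep$ and $\Lambda\ge1$ such that, if $\delta\le\ep$, then
\[
\Big|\sum_ic_i\big(\kappa_i(p)-\kappa_i(\hat p)\big)\Big|\le\delta\qquad\text{for all }p,\hat p\in S,
\]
for some continuous functions $c_i=c_i(p,\hat p)$ with values in $[\Lambda^{-1},\Lambda]$.
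\end{lemma}

\begin{proof}
In case i) take $c_i=1/(n-1)$. In case ii) we first find a point where all $\kappa_i\ge c$. In $\RR^n$ and $\mathbb H^n$, a contact point has $\kappa_i\ge1/D$. In $\mathbb S^n_+$, take a point of $S$ at maximal distance $s$ from the pole. The center of the outer touching ball there is at distance $s+\rho$ from the pole, so $s+\rho<\pi/2$ and $\kappa_i\ge\cot s\ge\tan\rho$.

Since also $|\kappa|\le C$, at this point $f(\kappa)\ge2\ep$ for a controlled $\ep$. If $\delta\le\ep$, then $f(\kappa)\ge\ep$ on $S$. As $S$ is connected, $\kappa(S)$ lies in $\{x\in\Gamma:f(x)\ge\ep,\ |x|\le C\}$. This set is compact, and it is convex because $f$ is concave. So we can take $c_i=\int_0^1\partial_if\big(s\kappa(p)+(1-s)\kappa(\hat p)\big)\,ds$.
\end{proof}

We now fix $t$, omit it from the notation, and set $\eta=\rho/(4D+2)\le1/2$. Where $|q|<\eta$ we have $|w|<\rho/2$, so $w$ is $C^2$ there.

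\begin{lemma}\label{pde}
Suppose that $q>0$ on $S$. Then on $\{q<\eta\}\setminus\pi$ we have
\begin{equation}\label{eq}
|\tr(a\nabla^2_Sw)|\le\delta+C\big(|w|+|\nabla_Sw|\big),
\end{equation}
where $a$ is a Borel field of symmetric endomorphisms of $TS$ with eigenvalues in $[\Lambda^{-1},\Lambda]$.
\end{lemma}

\begin{proof}
We work at a point $p$ of this set and write $E=|w|+|\nabla_Sw|$. Let $\phi'=\phi\circ\sigma$ be the signed distance from $\sigma(S)$, and put
\[
N'=\nabla\phi'(p),\qquad\theta=\langle N,N'\rangle,\qquad p'=\exp_p(-wN'),\qquad\hat p=\sigma p' .
\]
By (G1), $\hat p$ is the point of $S$ nearest to $\sigma p$.

\emph{The two normals are close.} Since $d(p,p')=|w(p)|<|h(p)|$, the numbers $h(p')$, $h(p)$, $w(p)$ have the same sign. Hence $h(\hat p)$ has the opposite sign. So does $w(\hat p)$, because $q(\hat p)>0$. By Taylor's formula at $p$,
\[
w(\hat p)=\phi(p')=-\theta\,w(p)+O(w(p)^2),
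\]
and therefore $\theta\ge-C|w|$. Also $N'=\theta N+\nabla_Sw$ is a unit vector, so $1-|\theta|\le|\nabla_Sw|$. It follows that $1-\theta\le CE$ and $|N'-N|\le CE$.

\emph{The equation.} Let $A$ be the second fundamental form of $S$ at $p$, and let $X=\nabla_S^2w(p)$. The Gauss formula $X=\nabla^2\phi'|_{T_pS}+\theta A$ gives
\[
A-X=-\nabla^2\phi'|_{N^\perp}+O(E).
\]
A rotation at distance $O(E)$ from the identity maps $N^\perp$ onto $N'^\perp$. By (G1), the ordered eigenvalues of $A-X$ are thus $\lambda_i(A-X)=\kappa_i(\hat p)+O(E)$. Setting $G=\sum_ic_i(p,\hat p)\lambda_i$, we obtain from lemma \ref{ell}
\[
|G(A)-G(A-X)|\le\delta+CE .
\]
Adding a matrix $P\ge0$ decreases no $\lambda_i$ and increases their sum by $\tr P$. So it increases $G$ by an amount between $\Lambda^{-1}\tr P$ and $\Lambda\tr P$. Split $X=X^+-X^-$ into its positive and negative parts, and compare both $A$ and $A-X$ with $A-X^+$. We find
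\[
G(A)-G(A-X)=a_+\tr X^+-a_-\tr X^-,\qquad a_\pm\in[\Lambda^{-1},\Lambda],
\]
where we take $a_\pm=1$ if $X^\pm=0$. Let $a$ be $a_+$ on the positive eigenspaces of $X$ and $a_-$ on the others. This is Borel in $p$, and \eqref{eq} holds.
\end{proof}

The last lemma concerns linear equations in Euclidean balls $B_s=\{|y|<s\}$ and half-balls $B_s^+=B_s\cap\{y_1>0\}$. Part (b) follows from \cite[Theorem 1.4]{Si}; we derive it from \cite{GT} to keep the argument complete.

\begin{lemma}\label{harnack}
Let $U$ be $B_2$ or $B_9^+$. Let $u\in C^2(\overline U)$ be nonnegative and satisfy
\[
|a^{ij}\partial_{ij}u|\le M(\delta+u+|\nabla u|)\quad\text{in }U,
\]
where $(a^{ij})$ is measurable and symmetric with eigenvalues in $[M^{-1},M]$. The following hold, with $C$ depending only on $M$ and the dimension.
\begin{enumerate}
\item[(a)] If $U=B_2$, then $\sup_{B_1}u\le C(\inf_{B_1}u+\delta)$.
\item[(b)] If $U=B_9^+$ and $u=0$ on $\{y_1=0\}$, then $\sup_{B_1^+}(u/y_1)\le C\big(\inf_{B_1^+}(u/y_1)+\delta\big)$.
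\end{enumerate}
\end{lemma}

\begin{proof}
Add a variable $\tau$ and replace $u$ by $e^\tau u$, which is bounded by the length of its gradient. In this way we may assume that $|Lu|\le C\delta$, where $L=a^{ij}\partial_{ij}+b^i\partial_i$ and $|b|\le C$. Then (a) is the Krylov--Safonov inequality \cite[Theorems 9.20 and 9.22]{GT}.

For (b), put $\mu=u(e_1)+\delta$. Any $x\in B_8^+$ is joined to $e_1$ by a chain of at most $C(1+|\log x_1|)$ balls whose doubles lie in $B_9^+$. So (a), rescaled, gives $u(x)\le C\mu x_1^{-\beta}$ for a fixed $\beta>0$. The local maximum principle at the boundary \cite[Theorem 9.26]{GT} states that
\[
\sup_{B_4^+}u\le C_\ell\Big(\Big(\int_{B_8^+}u^\ell\Big)^{1/\ell}+\delta\Big)\qquad\text{for every }\ell>0 .
\]
Taking $\ell=1/(2\beta)$, we get $u\le C\mu$ in $B_4^+$.

Now fix $y=(y_1,y')\in B_1^+$, and let $z_\pm=(\pm2,y')$ and $\psi_\pm(x)=|x-z_\pm|^{-\alpha}-2^{-\alpha}$. For a large fixed $\alpha$ we have $L\psi_\pm\ge c$ where $1\le|x-z_\pm|\le3$.

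In $\{x_1>0,\ |x-z_-|<3\}\subset B_4^+$, the function $u+C\mu\psi_-$ is a subsolution with nonpositive boundary values if $C$ is large. Evaluating it at $y$ gives $u(y)\le C\mu y_1$.

It remains to show that $\mu\le C(u(y)/y_1+\delta)$, and for this we may assume that $\delta/\mu$ is smaller than a suitable constant. Then (a) gives $u\ge c\mu$ on $\{|x-z_+|=1\}$, and $u-c\mu\psi_+$ is a supersolution in $\{1<|x-z_+|<2\}$ with nonnegative boundary values. Evaluating it at $y$ gives $u(y)\ge c\mu y_1$.
\end{proof}

\section{Approximate symmetry in a fixed direction}\label{one}

\begin{theorem}\label{key}
If $q=q_t$ is positive on $S$, then
\[
\max_Sq\le C\big(\min_Sq+\delta\big).
\]
\end{theorem}

\begin{proof}
We show that every $p\in S$ is the center of an intrinsic ball of controlled radius on which
\begin{equation}\label{step}
q+\delta\le C\big(q(p)+\delta\big).
\end{equation}
The theorem then follows by applying \eqref{step} a controlled number of times along a path of length at most $D$.

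If $q(p)\ge\eta/2$, then \eqref{step} holds because $q\le2$. So let $q(p)<\eta/2$. By lemma \ref{lip}, $q<\eta$ on a ball $\mathcal B$ of controlled radius about $p$, and so \eqref{eq} holds on $\mathcal B\setminus\pi$. In any chart with controlled $C^2$ bounds, \eqref{eq} is an inequality for $|w|$ of the kind considered in lemma \ref{harnack}.

\emph{Points near $\pi$.} If $|h(p)|$ is less than a small controlled constant, \eqref{angle} gives $|\langle N,\nabla h\rangle|\le1/2$ at $p$, and hence $|\nabla_Sh(p)|\ge1/2$. Rotate the graph coordinates $x$ of (G2) so that $\nabla_Sh(p)$ points along the first axis, and set $y=(h,x_2,\dots,x_{n-1})$. By the inverse function theorem, $y$ is a chart of controlled size about $p$, with controlled $C^2$ bounds for $y$ and $y^{-1}$. Thus there is a controlled $s>0$ such that, if $|h(p)|\le s$, then $y^{-1}$ is defined on $\overline{B_{18s}}$ and maps it into $\mathcal B$.

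In this chart $q=|w|/|y_1|$ off $\{y_1=0\}$, and $w=0$ on $\{y_1=0\}$. Apply lemma \ref{harnack}(b), rescaled, to $|w|$ in each half of $B_{18s}$. Since $q$ is continuous at the origin, we obtain
\[
\sup_{B_{2s}}q\le C\big(q(0)+\delta\big),\qquad q(0)\le C\Big(\inf_{B_{2s}}q+\delta\Big).
\]
As $|y(p)|\le s$, this proves \eqref{step}.

\emph{Points away from $\pi$.} If $|h(p)|>s$, then $s/2\le|h|\le2D+1$ within distance $s/2$ of $p$. There $q$ and $|w|$ are comparable, and \eqref{step} is lemma \ref{harnack}(a) for $|w|$ in the graph coordinates.
\end{proof}

\section{Approximate radial symmetry}\label{global}

Let $\nu=\nabla d_\OO$ be the radial unit vector field.

\begin{theorem}\label{radial}
On $S\setminus\{\OO\}$ we have
\[
|\nabla_Sd_\OO|=\sqrt{1-\langle N,\nu\rangle^2}\le C\delta .
\]
\end{theorem}

\begin{proof}
Fix a direction $v$ and let $t\downarrow m$ in theorem \ref{key}. By \eqref{crit} we get $0\le q_m\le C\delta$. Lemma \ref{ends} then gives $m\le C\delta$, and lemma \ref{lip} gives
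\begin{equation}\label{q0}
|q_0|\le C\delta\quad\text{on }S,\text{ for every direction }v.
\end{equation}
Let $p\in S\setminus\{\OO\}$, and let $\xi\in T_p\MM^n$ be a unit vector orthogonal to $\nu$. The hyperplane through $p$ orthogonal to $\xi$ contains $\OO$, so it is $\pi_0$ for some $v$. By \eqref{defq} and \eqref{q0},
\[
2|\langle N_p,\xi\rangle|=|q_0(p)|\le C\delta .
\]
Taking the supremum over $\xi$ proves the theorem.
\end{proof}

\section{Proofs of theorem \ref{main} and corollary \ref{main2}}\label{proofs}

\begin{proof}[Proof of theorem \ref{main}]
Let $r=\min_Sd_\OO$, so that $S\subset\overline{B_R^d(\OO)}\setminus B^d_r(\OO)$. Integrate the estimate of theorem \ref{radial} along a shortest path in $S$ from a contact point to a point where $d_\OO=r$. This gives $R-r\le CD\delta$.

We check that $\OO\in\MM^n_+$. By \eqref{inside}, $R\ge\rho$. After decreasing $\ep$ we have $R-r<\rho/2$, and so $r>\rho/2$. The ball $B^d_r(\OO)$ misses $S$ and contains the center of the inner touching ball at a contact point. Hence $B^d_r(\OO)\subset\Omega\subset\MM^n_+$.
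\end{proof}

\begin{proof}[Proof of corollary \ref{main2}]
For small $\ep$, theorem \ref{radial} gives $|\langle N,\nu\rangle|\ge1/2$ on $S$. The sign of $\langle N,\nu\rangle$ is negative at a contact point, hence everywhere. A radial segment of length $R$ from $\OO$ can therefore meet $S$ only transversally and only when leaving $\Omega$, so it meets $S$ exactly once. Thus $S$ is the radial graph over $\partial B^d_r(\OO)$ of a $C^2$ function $\Psi$ with $0\le\Psi\le R-r$, and
\[
|\nabla\Psi|=\frac{\sn(r+\Psi)}{\sn r}\,\frac{\sqrt{1-\langle N,\nu\rangle^2}}{|\langle N,\nu\rangle|}\le C\delta .\qedhere
\]
\end{proof}

\begin{remark}\label{hyp}
The conventions made explicit in the introduction are necessary.

(1) The linear function $f(x_1,x_2)=x_2$ satisfies all of ii) except $\partial_1f>0$, and $f(\kappa)$ is constant on a round torus of revolution in $\RR^3$. So ellipticity cannot be omitted. Multiplying $f$ by a small number shows that the constants must depend on $f$.

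(2) The position of the centers of the touching balls was used only in case ii) of lemma \ref{ell}. For the mean curvature, and for any $C^1$ function $f$ with $\Lambda^{-1}\le\partial_if\le\Lambda$ everywhere, the proof therefore allows outer touching balls centered anywhere in $\mathbb S^n$.

For $H_3^{1/3}$ in $\mathbb S^4_+$, the theorem fails under this weaker condition. For small $a>0$, let $u$ be the support function of the ellipsoid in $\RR^4$ with semiaxes $a,a^2,a^2,a^2$, and let $S_a=\mathbb S^4\cap\{x_5=u(x_1,\dots,x_4)\}$. On the unit sphere of $\RR^4$ we have $|\nabla u|\le a$, and the three nonzero eigenvalues of $\nabla^2u$ are at most $1$, with product $a^{14}u^{-5}\le a^4$. The principal curvatures of $S_a$ are comparable to these eigenvalues. So $S_a$ is a graph over the equator with uniformly bounded $C^2$ norm, it has touching balls of a fixed radius in $\mathbb S^4$, and $\osc(H_3^{1/3})\le Ca^{4/3}$.

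On the other hand, suppose that $S_a$ lies in an annulus with center $z$ and width $\omega$. Then $\langle z,\cdot\rangle$ has oscillation at most $\omega$ on $S_a$. Comparing the points of $S_a$ above $\pm e_1,\dots,\pm e_4$ gives $|z_i|\le\omega$ for $i\le4$ and $|z_5|a\le2\omega$. Hence $\omega\ge a/4$.
\end{remark}

\section*{List of symbols}

\noindent
\begin{tabular}{ll}
$\delta$ & the oscillation of $\HS$\\
$N$, $\phi$ & the inner unit normal and the signed distance from $S$\\
$D$ & a controlled bound for the intrinsic diameter of $S$\\
$\OO$, $R$ & the center and radius of a smallest ball containing $S$\\
$d_\OO$, $\nu$ & the distance from $\OO$ and its gradient\\
$\pi_t$, $\sigma_t$, $h_t$ & the moving hyperplane, its reflection and its signed distance\\
$w_t$, $q_t$ & the functions $\phi\circ\sigma_t$ and $w_t/h_t$ on $S$\\
$m$ & the critical position\\
$B^d_s$, $B_s$ & a geodesic ball and a Euclidean coordinate ball
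\end{tabular}

\end{document}
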